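# Sharp Bounds on the Cycles of the Logistic Map in Fixed-precision Digital Domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chaotic map computed with $n$-bit fixed-point numbers becomes a state-mapping network on about $2^n$ nodes. For the Logistic map, the cycles and components of this network have been studied mainly by experiment. This paper determines their largest possible orders over all implementations with bounded error. For almost every chaotic control parameter, and for $\mu=4$, the network has $O(2^n/n^2)$ weakly connected components, and only $O(2^n/n)$ nodes lie on cycles. Both orders are attained, the second even by a single cycle. For every control parameter, the fraction of nodes on cycles tends to zero, uniformly in the parameter. No statistical assumption is made on the quantization errors.

## I. Introduction

Every orbit of a digitized chaotic map ends in a cycle. The lengths of the cycles limit the period of any pseudo-random number generator built on the map, and their number tells how fragmented its state space is. Both can be read from the *state-mapping network* (SMN), in which each representable value is linked to its computed image.

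In [1], Li, Lu and Chen examined the SMN of the Logistic map

$$f(x)=\mu x(1-x),\qquad 0<\mu\le 4,$$

under $n$-bit fixed-point arithmetic. From computed examples, they inferred several properties, the first being that the network has few weakly connected components. Li et al. then analyzed its in-degree distribution and its growth with the precision [2]. In-degrees describe only one iteration, however, and counting the nodes without preimages excludes only a fixed fraction of the states from the cycles. This leaves open whether a careful choice of quantization can produce a period comparable to $2^n$.

This paper shows that it cannot, for any $\mu$. For almost every chaotic $\mu$, the best achievable period has exact order $2^n/n$, and the largest achievable number of components has exact order $2^n/n^2$. The upper bounds cover rounding, truncation, and any state-dependent alteration of the low-order bits. To the author's knowledge, no bound of order $o(2^n)$ on these quantities has previously been given for the chaotic Logistic map.

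Section II surveys related work and states the published results used later. Section III presents the bounds and their proofs, and Sec. IV concludes.

## II. Brief survey on the cycles of digital chaotic maps

Binder and Jensen observed that the Logistic map on $N$ states has cycles of length about $\sqrt N$ [3]. Grebogi, Ott and Yorke related such scaling to the correlation dimension through a probabilistic model [4]. Lanford reported further experiments and stressed the difficulty of proving anything about them [5].

On the rigorous side, Góra and Boyarsky showed that computed orbits occupying a fixed fraction of the states reproduce an absolutely continuous invariant probability measure (acip) [6]. Their limiting argument is used in Sec. III-D, which shows that the Logistic map has no such orbits. In [7], Guihéneuf proved that the fraction of periodic nodes tends to zero for generic conservative diffeomorphisms and generic expanding circle maps. The latter case had been announced by Flockermann and Lanford. That theorem gives no rate, concerns rounding to the nearest node, and does not cover critical points.

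For the doubling map, the analogous extremal questions are classical problems on the de Bruijn graph of order $n$. It has a cycle of length $2^n$, and Mykkeltveit found its maximal number of disjoint cycles, about $2^n/n$, by constructing a set that meets every cycle [8]. The results below show that the critical point of the Logistic map costs a factor of order $n$ in both quantities.

Write $c=1/2$ and $B(\delta)=(c-\delta,c+\delta)$. Lebesgue measure is denoted by $|\cdot|$ and cardinality by $\#$. Put

$$X(U,t)=\{x\in[0,1]: f^s(x)\notin U\text{ for all integers }0\le s\le t\}.$$

The parameter $\mu$ is *regular* if $f$ has a hyperbolic attracting cycle. It is *Collet–Eckmann* (CE) if $|(f^t)'(f(c))|$ grows at least exponentially in $t$, as happens for $\mu=4$. The CE parameters have positive measure [9], and Avila and Moreira proved that almost every non-regular parameter is CE [10].

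Below, $C$ and $\gamma$ denote positive constants that depend only on $\mu$ and on the fixed neighborhoods chosen. They may change from line to line.

**Fact 1** (Misiurewicz, Mañé; see [11, Ch. III]). Let $U$ be a neighborhood of $c$ if $\mu$ is CE, or of the attracting cycle if $\mu$ is regular. Then $|X(U,t)|\le Ce^{-\gamma t}$.

**Fact 2** (Bruin, Luzzatto and van Strien [12]). Let $\mu$ be CE. There is an open interval $\Delta\ni c$, partitioned up to a null set into open intervals $\omega$, called *branches*. Each branch has a return time $R(\omega)\ge1$ such that $G=f^{R(\omega)}$ maps $\omega$ diffeomorphically onto $\Delta$. An *$m$-cylinder* is obtained by prescribing the branches containing $x,G(x),\dots,G^{m-1}(x)$. For some $D\ge1$, $\theta<1$ and $\alpha>0$:

- every $m$-cylinder has length at most $D\theta^m$;
- $|(G^m)'(x)|\le D|(G^m)'(y)|$ whenever $x,y$ lie in the same $m$-cylinder;
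- $|\{R>t\}|\le De^{-\alpha t}$.

In particular, $G^m$ sends the uniform distribution on any $m$-cylinder to a distribution whose density $g$ satisfies

$$\frac1{D|\Delta|}\le g\le\frac D{|\Delta|}\quad\text{on }\Delta. \tag{1}$$

**Fact 3** (Nowicki and van Strien [13]; see [11, Sec. V.4]). If $\mu$ is CE, then $f$ has a unique acip $\nu$, and $\nu(A)\le C|A|^{1/2}$ for every measurable set $A$.

**Fact 4.** For any $\mu$, an acip of $f$ is ergodic and has positive entropy [14]. Its density is therefore bounded below by a positive constant on some open interval [15, Sec. 1.2]. Also, if all iterates of $f$ are monotone on an open interval, then every orbit starting there converges to a periodic orbit [11, Ch. II].

## III. Dynamical analysis of the SMN of the Logistic map under arbitrary quantization

### A. Network parameters and their bounds

Let $N=2^n$ and $V=\{0,1,\dots,N\}$. A map $F:V\to V$ is a *$K$-implementation* of $f$ if

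$$|F(i)-Nf(i/N)|\le K\qquad\text{for all }i\in V.$$

The round quantization of [1] has $K=1/2$. Truncating $x(1-x)$ and then truncating its product with $\mu$ gives $K=5$. Three parameters of the SMN of $F$ are considered:

- $w(F)$, the number of weakly connected components, which equals the number of cycles, self-loops included;
- $p(F)$, the number of nodes lying on cycles;
- $\ell(F)$, the length of the longest cycle.

Both $w(F)$ and $\ell(F)$ are at most $p(F)$, and $p(F)\le\#F^t(V)$ for every $t$.

**Theorem 1.** *Let $F$ be any $K$-implementation with $K\le\sqrt N$. If $\mu$ is CE, then*

$$w(F)\le C\frac N{n^2},\qquad \#F^t(V)\le C\frac N{\min(t,n)}\quad(t\ge1),$$

*and hence $\ell(F)\le p(F)\le CN/n$. If $\mu$ is regular, then $\#F^n(V)\le CN^{1-\gamma}$.*

**Theorem 2.** *Let $\mu$ be CE. For all large $n$, there are $352$-implementations $F_1,F_2$ and a $3$-implementation $F_3$ such that*

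$$w(F_1)\ge\gamma\frac N{n^2},\qquad \ell(F_2)\ge\gamma\frac Nn,\qquad p(F_3)\ge\gamma\frac Nn.$$

Thus, for every CE parameter and every fixed $K\ge352$, the maxima over all $K$-implementations satisfy

$$\max w=\Theta(2^n/n^2),\qquad \max\ell=\Theta(2^n/n),\qquad \max p=\Theta(2^n/n).$$

The constant $352$ has not been optimized. The parameters that a computer can store form a null set, so they call for separate statements.

**Corollary 1.** *For every $\varepsilon>0$, there is $C_\varepsilon$ with the following property. For every $n$, and all but a fraction at most $\varepsilon$ of the parameters $\mu\in\{1/N,2/N,\dots,4\}$, every implementation with $K\le\sqrt N/2$ has $w(F)\le C_\varepsilon N/n^2$ and $p(F)\le C_\varepsilon N/n$.*

**Theorem 3.** *For every $\varepsilon>0$, there is an integer $k$ such that $\#F^k(V)\le\varepsilon N$ for all $\mu\in(0,4]$, all $N\ge k$, and all $(N/k)$-implementations $F$.*

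### B. Upper bounds via hitting sets

Call $A\subset[0,1]$ *$T$-hitting* if every $x\in[0,1]$ has $f^t(x)\in A$ for some $0\le t\le T$.

**Lemma 1.** *Let $A$ be a $T$-hitting union of $J$ intervals, possibly degenerate, and put $h=N|A|+2J4^T\sqrt N$. Every $\sqrt N$-implementation satisfies*

$$w(F)\le h,\qquad \#F^T(V)\le(T+1)h.$$

*Proof.* Since $|f'|\le4$, induction gives

$$|F^t(i)-Nf^t(i/N)|\le\sqrt N\,(4^t-1)/3.$$

Let $H$ consist of the nodes within distance $4^T\sqrt N/3$ of $\{Nx:x\in A\}$. Then $\#H\le h$, and every orbit of $F$ meets $H$ within $T$ steps. Hence every cycle contains a node of $H$, and $F^T(V)\subset\bigcup_{s=0}^TF^s(H)$. ∎

The aim is now to find an $O(S)$-hitting set of measure $O(S^{-2})$. A natural candidate is $f(B(1/S))$, but many orbits miss it for $O(S)$ steps. Those orbits will be caught on a sequence of larger scales. In Lemmas 2–5, $\mu$ is CE.

**Lemma 2.** *There is $b\ge1$ such that $|x-c|\le b|x'-c|$ whenever $x,x'$ belong to the same branch.*

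*Proof.* A branch does not contain $c$, so $y=|x-c|$ is a coordinate on it. The chain rule for the Schwarzian derivative $\mathcal S$ gives $\mathcal SG\le\mathcal Sf=-3/(2y^2)$. Let $\psi$ be the constant multiple of $|G'|^{-1/2}$ with infimum $1$ on the branch. Then $\psi\le\sqrt D$ and

$$\psi''=-\tfrac12(\mathcal SG)\psi\ge\frac3{4y^2}.$$

Thus $\psi+\frac34\ln y$ is convex. The midpoint inequality gives

$$\frac34\ln\frac{y_1+y_2}{2\sqrt{y_1y_2}}\le\sqrt D,$$

so one may take $b=4\exp(8\sqrt D/3)$. ∎

**Lemma 3.** *If $I\subset\Delta$ is an interval, $B(\delta)\subset\Delta$ and $t\ge0$, then*

$$|I\cap X(B(\delta),t)|\le C|I|e^{-\gamma\delta t}+Ce^{-\gamma t}.$$

*Proof.* Put $R_m=\sum_{j<m}R\circ G^j$. Applying (1) repeatedly, together with the tail bound on $R$, gives $\int_\Delta e^{\alpha R_m/2}\le C_1^m$ for a constant $C_1>1$. Choose $\beta>0$ with $C_1^\beta\le e^{\alpha/4}$, and set $m=\lfloor\beta t\rfloor$. By Markov's inequality,

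$$|\{R_m>t\}|\le e^{-\alpha t/4}.$$

Let $Y$ be the union of the branches contained in $B(\delta)$. By Lemma 2, $Y$ covers almost all of $B(\delta/b)$. By (1), the points with $G^j(x)\in Y$ occupy a fraction at least $\delta/(bD)$ of each $j$-cylinder. These points form a union of $(j+1)$-cylinders.

Set $m_0=\lfloor m/2\rfloor$. The $m_0$-cylinders meeting $I$ have total length at most $|I|+2D\theta^{m_0}$. A point of $X(B(\delta),t)$ with $R_m\le t$ satisfies $G^j(x)\notin Y$ for $m_0\le j<m$. Conditioning successively on the cylinders bounds the required measure by

$$(|I|+2D\theta^{m_0})\Big(1-\frac\delta{bD}\Big)^{m-m_0}+e^{-\alpha t/4},$$

which has the stated form. ∎

**Lemma 4.** *For every large integer $S$, there is a $4S$-hitting set $A$ with $|A|\le C/S^2$ that is a union of at most $CS2^S$ intervals.*

*Proof.* Choose the integer $r$ with $4^r\le\sqrt S<4^{r+1}$. For $0\le k\le r$, put

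$$\delta_k=4^k/S,\qquad t_k=S/2^k.$$

Then $t_k\ge S^{3/4}$, and $B(\delta_r)\subset\Delta$ for large $S$. Define $E_0=B(\delta_0)$ and

$$E_k=B(\delta_k)\cap X(B(\delta_{k-1}),t_k)\qquad(1\le k\le r).$$

The required set is

$$A=X(\Delta,S)\ \cup\ \big(\Delta\cap X(B(\delta_r),S)\big)\ \cup\ \bigcup_{k=0}^r f(E_k).$$

Suppose that an orbit avoids $A$ up to time $4S$. Avoiding the first two parts, it enters $\Delta$ within $S$ steps and $B(\delta_r)$ within $S$ further steps. On reaching $B(\delta_k)$ with $k\ge1$, it is outside $E_k$, since otherwise its next point would lie in $A$. It therefore reaches $B(\delta_{k-1})$ within $t_k$ steps. In this way it arrives in $f(E_0)\subset A$ by time

$$2S+\sum_{k\ge1}t_k+1\le4S,$$

a contradiction. So $A$ is $4S$-hitting.

By Fact 1 and Lemma 3, the first two parts of $A$ have measure at most $Ce^{-\gamma\sqrt S}$. On $E_k$ one has $|f'|\le8\delta_k$, so $|f(E_0)|\le16/S^2$. For $k\ge1$, one has $\delta_{k-1}t_k=2^k/4$, and Lemma 3 gives

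$$|f(E_k)|\le8\delta_k|E_k|\le C\frac{16^k}{S^2}e^{-\gamma2^k}+Ce^{-\gamma S^{3/4}}.$$

Summing over $k$ yields $|A|\le C/S^2$.

Finally, an equation $f^s(x)=y$ has at most $2^s$ solutions. Hence the first two parts of $A$ and each $E_k$ are unions of $O(2^S)$ intervals. The same is true of $f(E_k)$, by continuity. ∎

*Proof of Theorem 1.* Let $\mu$ be CE. For large $S\le n/20$, Lemmas 1 and 4 apply with $T=4S$ and

$$h\le C\frac N{S^2}+CS2^{9S}\sqrt N\le C\frac N{S^2}+CnN^{0.95}\le C\frac N{S^2}.$$

Taking $S=\lfloor n/20\rfloor$ bounds $w(F)$. Taking $S=\lfloor\min(t/4,n/20)\rfloor$ gives

$$\#F^t(V)\le\#F^{4S}(V)\le CN/S.$$

The cases in which $S$ is too small for Lemma 4 are covered by enlarging $C$.

Let $\mu$ be regular. Choose a finite union $U$ of small intervals around the attracting cycle, so that $|f^S(U)|\le Ce^{-\gamma S}$. The set $X(U,S)\cup f^S(U)$ is $2S$-hitting and consists of $O(2^S)$ intervals. By Fact 1, its measure is at most $Ce^{-\gamma S}$. Lemma 1 with $S=\lfloor n/20\rfloor$ gives the claim. ∎

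### C. Implementations attaining the bounds

Let $\Gamma_L$ be the directed graph on $\{0,\dots,L\}$ with an arrow $j\to j'$ whenever $|j'-Lf(j/L)|\le3$. The next lemma joins random points by orbit segments and discards the segments that overload a vertex. An expander keeps a large part of the remainder connected, an idea used by Alon and Chung for fault-tolerant networks [16].

**Lemma 5.** *For all large $L$, there is a family of at least $\gamma L/(\log L)^2$ closed walks in $\Gamma_L$ such that:*

- *each walk has length at least $\frac16\log_2L$ and uses no self-loop;*
- *the union of the walks is connected;*
- *each vertex is visited at most $20$ times in total.*

*Proof.* The construction has four steps.

*1) Random paths.* Write $[x]$ for the integer nearest to $Lx$, with ties rounded up. Put $Q_j=\{x:[x]=j\}$, so that $|Q_j|\le1/L$. If $|x'-f(x)|\le1/(2L)$, then $[x]\to[x']$ is an arrow, because

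$$\big|[x']-Lf([x]/L)\big|\le\tfrac12+\tfrac12+4\cdot\tfrac12=3.$$

Choose $m=O(\log L)$ with $D\theta^m\le1/(8L)$. Let $x,y$ be independent and uniform in $\Delta$. Let $z$ be the point in the $m$-cylinder of $x$ with $G^m(z)=y$. Since $|f(z)-f(x)|\le1/(2L)$, rounding the sequence

$$x,\ f(z),\ f^2(z),\ \dots,\ f^{R_m(z)}(z)=y$$

gives a walk in $\Gamma_L$. Erasing its loops gives a simple path $\pi(x,y)$ from $[x]$ to $[y]$.

*2) Load on the vertices.* Let $q_j$ be the probability that $\pi(x,y)$ visits $j$, and define

$$\tilde\nu(A)=\sum_{t\ge0}\big|\{u\in\Delta:R(u)>t,\ f^t(u)\in A\}\big|.$$

By (1), $G$ has an invariant density bounded above and away from zero. Weighting $u$ by this density turns $\tilde\nu$ into a finite, absolutely continuous, $f$-invariant measure, which must be a multiple of $\nu$. Fact 3 therefore gives $\tilde\nu(A)\le C|A|^{1/2}$.

On an $m$-cylinder $Z$, the density of $z$ is $|Z|\,|(G^m)'(z)|/|\Delta|^2\le D/|\Delta|$. By (1), every $G^i(z)$ has density at most $D^2/|\Delta|$. Each intermediate point of the sequence has the form $f^t(G^i(z))$ with $i<m$ and $t<R(G^i(z))$. The two endpoints are controlled by the term $t=0$ of $\tilde\nu$. Hence $q_j\le Cm\,\tilde\nu(Q_j)$. Every set $Y$ of vertices thus satisfies

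$$\sum_{j\in Y}q_j\le a\sqrt{\#Y},\qquad a=\frac{C_2\log L}{\sqrt L}, \tag{2}$$

where $C_2$ depends only on $\mu$. In particular, the $k$th largest $q_j$ is at most $a/\sqrt k$.

Fix a small $\varepsilon>0$, specified below, and let $M$ be the largest even integer not exceeding $\varepsilon/a^2$. Then $M=\Theta(L/(\log L)^2)$ and $Ma\to\infty$. Call the $\lfloor(Ma)^2\rfloor$ vertices with the largest $q_j$ *heavy*, and the others *light*. From (2),

$$\sum_{\text{heavy}}q_j\le Ma^2\le\varepsilon,\qquad
M^2\sum_{\text{light}}q_j^3\le M^2a^3\!\!\sum_{k>(Ma)^2}\!\!k^{-3/2}\le3\varepsilon. \tag{3}$$

*3) Removing bad walks.* There is an absolute constant $\kappa>0$ with the following property [17]. For every large even $M$, some cubic graph on $M$ vertices has at least $\kappa\,\#Y$ edges leaving each vertex set $Y$ with $\#Y\le M/2$. Fix such a graph, and take $\varepsilon=\kappa/100$.

Attach independent uniform points $x_u\in\Delta$ to its vertices. For an edge $e=\{u,v\}$, let $W_e$ be $\pi(x_u,x_v)$ followed by $\pi(x_v,x_u)$. This closed walk visits each $j$ at most twice, and visits it with probability at most $2q_j$. Walks belonging to pairwise disjoint edges are independent. Call $e$ *bad* in any of three cases:

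- (i) $W_e$ visits a heavy vertex;
- (ii) a light vertex is visited by $W_e$, $W_{e'}$ and $W_{e''}$, where $e,e',e''$ are pairwise disjoint;
- (iii) $W_e$ has length less than $\frac16\log_2L$.

By (3), case (i) has probability at most $2\varepsilon$. Case (ii) has probability at most

$$\frac12\Big(\frac{3M}2\Big)^2\sum_{\text{light}}(2q_j)^3\le27\varepsilon.$$

Out-degrees in $\Gamma_L$ are at most $7$, so at most $8^{(\log_2L)/6}=\sqrt L$ vertices can be reached from $[x_u]$ within $\frac16\log_2L$ steps. Since $x_v$ is independent of $x_u$, case (iii) has probability at most $1/(|\Delta|\sqrt L)$. This is below $\varepsilon$ for large $L$.

Consequently, some choice of the points has at most $30\varepsilon\cdot3M/2<\kappa M/2$ bad edges. Fix this choice and delete the bad edges.

*4) The remaining family.* If every remaining component had at most $M/2$ vertices, summing the expansion bound over the components would give at least $\kappa M/2$ deleted edges. So some component has more than $M/2$ vertices, and hence at least $M/2$ edges. Keep the walks of these edges. Their union is connected, since the walks of edges meeting at $u$ share the vertex $[x_u]$.

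By (i) and (ii), the retained edges whose walks visit a given vertex contain no matching of size three. A maximal matching among them has at most two edges, and each edge of a cubic graph meets at most four others. There are therefore at most ten such edges, giving at most twenty visits. ∎

*Proof of Theorem 2.* Apply Lemma 5 with $L=N/64$. Associate with the vertex $j$ the block

$$\{i\in V:-32\le i-64j<32\}.$$

These blocks are disjoint, and each contains at least $32$ nodes. Assign distinct nodes of the block to the visits to $j$. Let $F_1$ send each assigned node to the node assigned to the next visit of the same walk, and use round quantization elsewhere. For consecutive assigned nodes $i,i'$,

$$|i'-Nf(i/N)|\le32+64\cdot3+4\cdot32=352.$$

Each walk becomes a separate cycle, so $w(F_1)\ge\gamma N/n^2$.

Since their union is connected, the walks can also be spliced at common vertices into one closed walk with the same numbers of visits. The same assignment turns it into a single cycle of length at least $\gamma N/n$. This defines $F_2$.

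For $F_3$, apply Lemma 5 with $L=N$. For $j\ne j'$, let $a_{jj'}$ be the number of uses of the arrow $j\to j'$, divided by $20$. The off-diagonal sums of row $j$ and column $j$ are equal and at most $1$. The diagonal can therefore be chosen to make the matrix doubly stochastic.

By Birkhoff's theorem, this matrix is a convex combination of permutation matrices. One of the permutations occurring moves at least $\sum_{j\ne j'}a_{jj'}\ge\gamma N/n$ nodes, each along an arrow of $\Gamma_N$. Let $F_3$ equal this permutation on the nodes it moves, and use round quantization elsewhere. All the moved nodes lie on cycles. ∎

### D. Dependence on the control parameter

*Proof of Corollary 1.* Let $\Omega_k$ be the set of $\mu\in(0,4]$ for which, at every precision, all $\sqrt N$-implementations satisfy $w\le kN/n^2$ and $p\le kN/n$. Its complement is a countable union of relatively closed sets, so it is measurable. By Theorem 1 and [10], the sets $\Omega_k$ increase to a set of full measure. Choose $k=C_\varepsilon$ with $|\Omega_k|\ge4(1-\varepsilon)$.

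For all but a fraction at most $\varepsilon$ of the listed parameters $\mu$, the interval $(\mu-1/N,\mu]$ contains some $\mu'\in\Omega_k$. A $K$-implementation for $\mu$ is a $(K+1/4)$-implementation for $\mu'$, so the bounds apply to it. ∎

**Lemma 6.** *No Logistic map has an acip with bounded density.*

*Proof.* Let $\nu$ be an acip. By Fact 4, its density is at least some $d>0$ on an open interval $I$.

Suppose that no $f^s(I)$ contains $c$. Then every orbit starting in $I$ converges to a periodic orbit. By Poincaré recurrence, almost every point of $I$ is then periodic. This is impossible, since $f$ has only countably many periodic points.

Take the least $s$ with $c\in f^s(I)$. The interval $f^s(I)$ is open, so it contains $B(\delta)$ for small $\delta$. Invariance and $|f'|\le4$ give

$$\nu(f(B(\delta)))\ge\nu(B(\delta))\ge2d\,4^{-s}\delta.$$

Since $|f(B(\delta))|\le4\delta^2$, the density is unbounded. ∎

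*Proof of Theorem 3.* Suppose that the statement fails for some $\varepsilon$. For every $k$, choose a parameter $\mu_k$, a size $N_k\ge k$ and an $(N_k/k)$-implementation $F$ that violate it. There is a set $P$ of more than $\varepsilon N_k$ nodes on which $F^k$ is injective. Define

$$\sigma_k=\frac1{kN_k}\sum_{s=0}^{k-1}\sum_{i\in P}\boldsymbol\delta_{F^s(i)/N_k},$$

where $\boldsymbol\delta_x$ is the unit mass at $x$. Each $F^s$ with $s\le k$ is injective on $P$. Hence every grid point has mass at most $1/N_k$, and the total mass lies between $\varepsilon$ and $2$.

Let $f_k$ be the Logistic map with parameter $\mu_k$, and let $\varphi$ be Lipschitz. Replacing $f_k(i/N_k)$ by $F(i)/N_k$ and telescoping over $s$ gives

$$\int(\varphi\circ f_k-\varphi)\,d\sigma_k=O_\varphi(1/k).$$

Along a subsequence, $\mu_k\to\mu\in[0,4]$ and $\sigma_k\to\sigma$ weakly. The measure $\sigma$ is invariant for the limiting map, has mass at least $\varepsilon$, and is dominated by Lebesgue measure. For $\mu=0$, this is impossible because the map is constant. For $\mu>0$, normalizing $\sigma$ contradicts Lemma 6. ∎

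## IV. Conclusion

This paper has determined how many components, and how long a cycle, the SMN of the Logistic map can have under bounded computing error. For every Collet–Eckmann parameter, the answers are of order $2^n/n^2$ and $2^n/n$. For no parameter can the cycles occupy a fixed fraction of the states as the precision grows.

Two questions remain. The extremal implementations are specially constructed, so the much shorter periods observed under round quantization [3] are not explained here. Theorem 2 shows that proving them requires more than a bounded-error hypothesis. It is also left open whether Theorem 3 can be strengthened to the rate $2^n/n$ uniformly in $\mu$.
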